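\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sar}{\textsc{SplitAndRepair}}

\title{City Sampling with Exact Representation of Overlapping Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Where population registers are kept by municipalities, the organizers of a \emph{citizens' assembly} must draw a few cities and invite only their residents, without favoring anyone. G\"olz et al.\ (2025) asked whether the representation of groups of cities, such as states and size classes, can be built into this lottery instead of being enforced by partitioning.

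We answer this question for arbitrary overlapping groups. We construct a lottery that contacts exactly $t$ cities, gives all residents exactly the same chance, gives every group exactly its share of the letters in every outcome, and sends each contacted city its target number of letters up to a factor $1\pm\eps$. Apart from respecting the cities' upper bounds, the only condition is that no target exceeds an $\eps/C$ fraction of the city's \emph{effective quota}, which generalizes the quota of its group. Here $C$ is an absolute constant, and the condition is tight up to its value. Consequently, $(1+\eps)\mathrm{OPT}+O(d/\eps)$ cities suffice for any $d$ groups, where $\mathrm{OPT}$ is the optimum without groups. For survey sampling, we obtain designs of size $O(d/\eps)$ that are both exactly calibrated and exactly unbiased, with weights within $1\pm\eps$ of the Horvitz--Thompson weights. Losing logarithmic factors in $d$, we can draw from these lotteries in polynomial time.
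\end{abstract}

\section{Introduction}

\emph{Citizens' assemblies} bring together randomly chosen residents to deliberate on a policy question. Their legitimacy rests on two promises: everybody has the same chance of being invited, and those invited resemble the population. In countries such as Germany, these promises are already hard to keep when the invitations are mailed, because addresses are held by municipalities, each of which has to be approached separately.

\citet{GMS25} turned this difficulty into a rounding problem. A lottery over letter allocations has to (1)~use a fixed number of letters, (2)~involve at most $t$ cities in each outcome, (3)~invite all residents with the same probability, and (4)~respect an upper bound on the letters of each city. They show that the smallest feasible $t$ is NP-hard to compute but can be approximated to within one. They also describe two further wishes: (5)~groups of cities, such as federal states and size classes, should receive their proportional share of the letters in every outcome, and (6)~a contacted city should receive roughly a \emph{target} number of letters that is fixed in advance.

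For (6), they give an integer programming method and a heuristic, but no bound on the deviation from the targets. For (5), they follow current practice and run a separate lottery in each of the 42 nonempty combinations of a state and a size class. This works against (6). Every such cell needs a city of its own, however small its share, and they observe that cities in small cells end up far below their targets. Moreover, the number of cells can grow exponentially with the number of features, while the number of groups grows only linearly. Their paper closes by asking whether group representation can be made part of the model, for instance through two-dimensional sampling in the style of \citet{Cox87}.

We show that all six requirements are compatible, in any number of dimensions, at a price that depends on the groups and not on the cells.

\paragraph{Our Results and Techniques}
We assign to each city an \emph{effective quota} $Q_i$. If the groups are disjoint, this is the number of letters owed to the city's group. Our main result (Theorem~\ref{thm:main}) states that (1)--(5) can be met exactly, and (6) up to a factor $1\pm\eps$, whenever each target is at most $\eps Q_i/C$ and leaves room below the city's upper bound. The constant $C$ does not depend on the number of cities, the number of groups, or how the groups overlap. The linear dependence on $\eps$ is optimal (Theorem~\ref{thm:lower}). Any targets can be capped so as to meet the condition, at a cost of $O(d/\eps)$ additional cities for $d$ groups (Corollary~\ref{cor:budget}). With logarithmic losses, the lottery can be sampled in polynomial time (Theorem~\ref{thm:algo}).

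Our algorithm, \sar, rounds the selection probabilities one binary digit at a time. Each rounding step disturbs the group totals, and we repair them at once by slightly rescaling the letters of the cities that the step does not touch. Since the step and its repair are reversed together with probability $1/2$, no bias arises. The difficulty is to keep all repairs small simultaneously, and to ensure that the surviving cities can still carry out later repairs. The first is a problem of Koml\'os type, the second one of Kadison--Singer type, and one choice of signs has to solve both. Our main technical step is a probability measure on an arbitrary zonotope in Lewis position that barely changes under short translations (Lemma~\ref{lem:zonotope}).

These guarantees are theoretical. We have not optimized $C$, and our value is far too large to certify a lottery with 80 cities.

\paragraph{Related Work}
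Algorithms for sortition mostly concern the later choice of a panel from a pool of volunteers \citep{FGG21,dAG26}. We work in the model of \citet{GMS25}, which concerns the invitations.

Survey sampling has two standard ways to match known totals. The cube method \citep{DT04} is unbiased, but in general its first phase leaves about $d$ units undecided, and rounding them breaks the balance. How to reduce this error is still being studied \citep{HET26}. Calibration \citep{DS92} adjusts the weights after the draw, which restores the balance but introduces bias. Controlled rounding \citep{Cox87} and dependent rounding \citep{GKPS06} are unbiased and keep the margins of a two-way table, but they round entries to a common unit. Closest to us, \citet{WL26} construct unbiased sparse reweightings that preserve linear statistics exactly and have optimal worst-case variance. Their guarantee, like stopping the cube method after its first phase, does not keep each weight close to a prescribed value, which is what (6) asks for. We know of no earlier result that combines exact balance, exact unbiasedness and nearly prescribed weights with $O(d)$ units.

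Our proof builds on the recent solution of the Koml\'os conjecture by \citet{GFL26}, which uses densities of small Fisher information in the manner of \citet{SV26}. We take Lemma~\ref{lem:KL} from the simplified proof of \citet{KL26}. The spectral half of our signing lemma is a form of the theorem of \citet{MSS15}, and the idea of proving such statements with a determinantal density is due to \citet{AS26}. \citet{Rei26} used the Lewis position to balance vectors in zonotopes, and a recent preprint gives densities of small Fisher information on bodies in which an isotropic log-concave vector has bounded expected norm \citep{RH26}. Our construction for zonotopes uses an infimal convolution as in the reverse Brascamp--Lieb inequality of \citet{Bar98}. Rounding digit by digit goes back to \citet{LSV86}, and our repair step resembles the way in which \citet{God04} derives flows from thin trees.

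\section{The Theoretical Model}\label{sec:model}

There are $n$ cities with population shares $\pi_i>0$ summing to one, $\ell$ letters, and integer upper bounds $u_i$. The \emph{fair share} of city $i$ is $x_i=\pi_i\ell$, and we assume $x_i\le u_i$. An \emph{allocation} is a vector $a\in\R^n$ with $0\le a_i\le u_i$ and $\sum_i a_i=\ell$. It \emph{contacts} the cities with $a_i>0$. A distribution over allocations is \emph{ex-ante fair} if $\E[a_i]=x_i$ for all $i$. As \citet{GMS25} observe, the fewest cities with which this is possible, $\mathrm{OPT}$, is at least $W=\sum_i x_i/u_i$. Like them, we allow fractional allocations; Section~\ref{sec:practice} returns to this point.

Each city also has a \emph{feature vector} $g_i$. The main example is the 0/1 vector of its memberships in a family of groups, but numerical features such as average age are allowed. We assume that some linear combination of the features equals $1$ for every city, and we choose coordinates so that the $g_i$ span $\R^d$. A distribution is \emph{representative} if every allocation in its support satisfies
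\begin{equation}\label{eq:rep}
\sum_i a_i g_i=\sum_i x_i g_i .
\end{equation}
For groups, this says that each group $G$ receives exactly its \emph{quota} $\ell_G=\sum_{i\in G}x_i$. Note that \eqref{eq:rep} implies $\sum_i a_i=\ell$. For 16 states and 3 size classes, $d\le 18$.

A \emph{target} $\tau_i\in[x_i,u_i]$ corresponds to the selection probability $p_i=x_i/\tau_i$, and $\sum_i p_i$ is the \emph{total width} of the targets. A distribution is \emph{$\eps$-proportional} if $|a_i-\tau_i|\le\eps\tau_i$ whenever city $i$ is contacted. The case $\eps=0$ is the binary outcome property of \citet{GMS25}. The following instance will accompany us.

\begin{example}\label{ex:run}
There are $s$ states and $s$ size classes, so $d=2s-1$. Each of the $s^2$ cells contains one city, with $x_i=1$ and $u_i=s$. Treating the cells separately contacts all $s^2$ cities. Sending $s$ letters to each city on a uniformly random cyclic diagonal is ex-ante fair, representative and $0$-proportional, and contacts only $s$ cities.
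\end{example}

Leaving out a city is harmless only if other cities can make up for it. To measure this, define for positive $Q_1,\dots,Q_n$ the matrix $N(Q)=\sum_j x_jQ_j\,g_jg_j^\top$. We call $Q$ \emph{valid} if
\begin{equation}\label{eq:valid}
Q_i^2\; g_i^\top N(Q)^{-1}g_i\le 1\qquad\text{for all } i .
\end{equation}

\begin{lemma}\label{lem:quotas}
\begin{enumerate}
\item[(i)] There is a coordinatewise largest valid vector $Q^*$, and $\sum_i x_i/Q^*_i=d$.
\item[(ii)] If the groups partition the cities, then $Q^*_i=\ell_G$ for $i\in G$.
\item[(iii)] Let the groups be the parts of $k$ partitions, and let $\gamma$ be the smallest nonzero eigenvalue of the matrix $\big(\ell_{G\cap H}/\sqrt{\ell_G\ell_H}\big)_{G,H}$. Then the constant vector $Q_i=\gamma\min_G\ell_G/k$ is valid. If the partitions are pairwise independent in the population, then $\gamma\ge1$.
\end{enumerate}
\end{lemma}

We call $Q_i^*$ the \emph{effective quota} of city $i$. Part (i) is known: $x_i/Q_i^*$ is the $\ell_1$ Lewis weight of the vector $x_ig_i$ \citep{Lew78}, and a simple iteration approximates it in polynomial time \citep{CP15}. In Example~\ref{ex:run}, symmetry gives $Q_i^*=s^2/(2s-1)$. This is about half the quota of a state, although each cell is owed just one letter.

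Proofs that are omitted from the main text can be found in Appendix~\ref{app:proofs}.

\section{Exact Representation with Few Cities}\label{sec:results}

Our main result says that representation and proportionality are compatible as soon as the targets are small compared to the effective quotas.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $0<\eps\le 1/2$, let $Q$ be valid, and let $\tau$ be targets of integer total width $t$ with $(1+\eps)\tau_i\le u_i$ for all $i$ and
\begin{equation}\label{eq:cond}
\tau_i\le \eps\, Q_i/C\qquad\text{whenever } p_i<1 .
\end{equation}
Then there is an ex-ante fair, representative and $\eps$-proportional distribution that always contacts exactly $t$ cities and contacts each city $i$ with probability $p_i$.
\end{theorem}

Without groups, $Q_i^*=\ell$, so the theorem bounds the relative deviation from the targets by $O(\max_i\tau_i/\ell)$. With groups, it applies to every instance once the targets are capped. Call a city \emph{saturated} if $(1+\eps)x_i>u_i$. Such a city will always receive exactly $x_i$ letters, and we set $\bar u_i=x_i$. For the other cities, let $\bar u_i=\min\{u_i/(1+\eps),\,\eps Q_i^*/C\}$, where $Q^*$ is computed without the saturated cities. Given a positive \emph{target letter function} $f$, we use the scaled targets of \citet{GMS25} with $\bar u_i$ in place of $u_i$:
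\[
\tau_i^\kappa=\max\big\{x_i,\ \min\{\bar u_i,\ \kappa f(\pi_i)\}\big\}.
\]

\begin{corollary}\label{cor:budget}
For every instance, every $f$, every $0<\eps\le1/2$ and every integer $t$ with
\[
(1+\eps)W+Cd/\eps\le t\le n,
\]
there is a $\kappa>0$ such that some ex-ante fair and representative distribution contacts exactly $t$ cities and is $\eps$-proportional for the targets $\tau^\kappa$.
\end{corollary}

The diagonals in Example~\ref{ex:run} rely on all cities having the same size. The corollary shows that $O(W+s/\eps)$ cities suffice for any populations in an $s\times s$ table.

Condition \eqref{eq:cond} is tight up to the value of $C$. In particular, equal targets can require $\Omega(d/\eps)$ cities.

\begin{theorem}\label{thm:lower}
For every even $d$ and every integer $s\ge1$, there is an instance with $d$ disjoint groups and equal targets of total width $t$, with $\tau_i/Q_i^*=d/t=2/(2s+1)$, in which no representative distribution is $\eps$-proportional for any $\eps<d/(3t)$.
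\end{theorem}

\begin{proof}
Give each group $2s+1$ cities with $x_i=1$, $\tau_i=2$ and $u_i=\ell$. Then $t=d(2s+1)/2$ and $Q_i^*=2s+1$. If a group's $2s+1$ letters go to at most $s$ cities, one of them exceeds its target by a fraction of at least $1/(2s)$. Otherwise, one of them falls short by a fraction of at least $1/(2s+2)$. Both fractions are at least $2/(6s+3)=d/(3t)$.
\end{proof}

The proof of Theorem~\ref{thm:main} has a single step that we cannot carry out efficiently. Replacing this step costs only logarithmic factors.

\begin{theorem}\label{thm:algo}
There is an absolute constant $C'$ such that, if \eqref{eq:cond} is replaced by
\[
\tau_i\le \frac{Q_i}{C'}\,\min\Big\{\frac{\eps}{\sqrt{\log 2d}},\ \frac{1}{\log 2d}\Big\}\qquad\text{whenever } p_i<1,
\]
then one can draw from a distribution as in Theorem~\ref{thm:main} with an expected number of arithmetic operations, square roots and coin flips that is polynomial in $n$ and $\log(1/\min_i p_i)$.
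\end{theorem}

\section{The \sar{} Algorithm}\label{sec:algorithm}

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. With $N=N(Q)$, put
\[
\theta_i=Q_iN^{-1/2}g_i,\qquad \omega_i=\tau_i/Q_i,\qquad v_i=\omega_i\theta_i,\qquad A_i=\omega_i\theta_i\theta_i^\top .
\]
(Any matrix $T$ with $TNT^\top=I$ can replace $N^{-1/2}$.) By \eqref{eq:valid} and the definition of $N$,
\[
|\theta_i|\le1\qquad\text{and}\qquad\sum_i p_iA_i=I .
\]
Since $v_i=\tau_iN^{-1/2}g_i$, the vector $a_i=\tau_iz_i$ satisfies \eqref{eq:rep} if and only if $\sum_i z_iv_i=\sum_i p_iv_i$. Let $\delta>0$ be an upper bound on $\omega_i$ over the cities with $p_i<1$. These cities have $|v_i|\le\delta$ and $\tr A_i\le\delta$.

The algorithm keeps, for each city, a selection probability $q_i$ and a \emph{multiplier} $m_i$. City $i$ is currently promised $m_i\tau_i$ letters with probability $q_i$. The matrix $M(q)=\sum_i q_iA_i$ measures how well the cities that are still in the lottery can repair an error. All choices are made with the following lemma, which we prove in Section~\ref{sec:signs}.

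\begin{lemma}\label{lem:sign}
The following holds with $K=756$. Suppose that we are given
\begin{itemize}
\item positive semidefinite $d\times d$ matrices $B_1,\dots,B_n$ of rank at most one, with $\sum_i B_i\preceq 2I$ and $\tr B_i\le\eta$, where $0<\eta\le1$;
\item vectors $\xi^{r}\in\{0,\pm1\}^n$ with disjoint supports of size two, and for each $r$ a vector $b_r\in\R^d$ with $|b_r|\le\beta$, where $\beta>0$;
\item a zonotope $Z=\sum_j c_j[-\theta_j,\theta_j]$ with $c_j\ge0$, $|\theta_j|\le1$ and $\sum_j c_j\theta_j\theta_j^\top\succeq I/4$.
\end{itemize}
Then there are signs $\sigma_r\in\{\pm1\}$ such that $\xi=\sum_r\sigma_r\xi^{r}$ satisfies
\[
\Big\|\sum_i\xi_iB_i\Big\|\le K\sqrt\eta\qquad\text{and}\qquad\sum_r\sigma_rb_r\in K\beta Z .
\]
\end{lemma}

The algorithm first moves $q$ to a fine dyadic grid. For this it uses dependent rounding, which rounds each coordinate up or down and preserves both the sum and the expectation \citep{GKPS06}. It then doubles the grid size $h$ in each round. The cities that have to move are split into two halves, so that each half can be repaired by cities that stand still.

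\begin{center}
\hrule\vspace{.3em}
\begin{algorithmic}
\Procedure{SplitAndRepair}{}
\State let $L$ be the smallest integer with $2^{-L}\le\min_i p_i/(2n)$
\State obtain $q\in2^{-L}\mathbb Z^n$ from $p$ by dependent rounding
\State $e\gets\sum_i(q_i-p_i)v_i$, and $m_j\gets1-(p_j/q_j)\langle\theta_j,e\rangle$ for all $j$
\For{$h=2^{-L},2^{-L+1},\dots,1/2$}
\State $O\gets\{i: q_i/h\text{ is odd}\}$, grouped arbitrarily into pairs
\State split the pairs into $O_1$ and $O_2$ so that \eqref{eq:split} holds
\For{$O'=O_1,O_2$}
\State find $\xi\in\{\pm1\}^{O'}$, opposite on each pair, and $(\zeta_j)_{j\notin O'}$ satisfying \eqref{eq:move}
\State draw $\chi\in\{\pm1\}$ uniformly at random
\State $q_i\gets q_i+\chi h\xi_i$ for $i\in O'$, and $m_j\gets m_j-\chi\zeta_j$ for $j\notin O'$
\EndFor
\EndFor
\State \Return $a_i=\tau_iq_im_i$ for all $i$
\EndProcedure
\end{algorithmic}\vspace{.3em}
\hrule
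\end{center}

The two conditions are
\begin{gather}
\Big\|\sum_{i\in O_1}q_iA_i-\sum_{i\in O_2}q_iA_i\Big\|\le K\sqrt\delta,\label{eq:split}\\
\Big\|h\sum_{i\in O'}\xi_iA_i\Big\|\le K\sqrt{h\delta},\qquad
h\sum_{i\in O'}\xi_im_iv_i=\sum_{j\notin O'}\zeta_jq_jv_j,\qquad
|\zeta_j|\le3Kh\delta .\label{eq:move}
\end{gather}

\begin{proposition}\label{prop:run}
Suppose that Lemma~\ref{lem:sign} holds with a constant $K\ge1$ and that $\delta\le(48K)^{-2}$. Then every step of \sar{} can be carried out. At the end, $q\in\{0,1\}^n$ and
\[
\sum_i q_i=t,\qquad \sum_i q_im_iv_i=\sum_i p_iv_i,\qquad \E[q_i]=\E[q_im_i]=p_i,\qquad |m_i-1|\le7K\delta .
\]
\end{proposition}

\begin{proof}
\emph{Initialization.} Cities with $p_i=1$ keep $q_i=1$, here and in all later steps. Hence $|e|\le n2^{-L}\delta\le\delta/2$ and $\|M(q)-I\|\le\delta/2$. As $q_j\ge p_j/2$, we get $|m_j-1|\le\delta$. Moreover,
\[
\sum_j q_jm_jv_j=\sum_j q_jv_j-\sum_j p_jA_je=\sum_j q_jv_j-e=\sum_j p_jv_j ,
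\]
and $\E[e]=0$ gives $\E[q_jm_j]=\E[q_j]=p_j$.

\emph{Exactness.} At the start of round $h$, all $q_i$ are multiples of $h$ in $[0,1]$ and sum to $t$. Since $t/h$ is even, so is $|O|$. Each $i\in O$ has $h\le q_i\le1-h$, and thus $p_i<1$. It moves by $\pm h$ exactly once in the round, opposite to its partner. The sum of the $q_i$ is therefore preserved, and after the round all $q_i$ are multiples of $2h$ in $[0,1]$. The equation in \eqref{eq:move} shows that an update preserves $\sum_i q_im_iv_i$. No update changes both $q_i$ and $m_i$ for the same city. So the changes in $q_i$ and in $q_im_i$ are $\chi$ times quantities fixed before $\chi$ is drawn, and both have mean zero.

\emph{Accumulated error.} There are two updates per round. As long as all previous updates satisfied \eqref{eq:move}, we have
\begin{align*}
\|M(q)-I\|&\le\delta+2K\sqrt\delta\sum_{j\ge1}2^{-j/2}\le6K\sqrt\delta\le\tfrac18,\\
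|m_i-1|&\le\delta+6K\delta\sum_{j\ge1}2^{-j}\le7K\delta\le\tfrac12 .
\end{align*}
It remains to show that, under these bounds, the next split or update exists. Below, $\mathbf e_i$ is the $i$th unit vector.

\emph{The split.} Apply Lemma~\ref{lem:sign} with $B_i=q_iA_i$ for $i\in O$, $B_i=0$ otherwise, and $\eta=\delta$. For each pair $r=\{i,j\}$, let $\xi^{r}=\mathbf e_i+\mathbf e_j$ and $b_r=0$. The zonotope plays no role here, and $c_j=q_j\omega_j$ will do. Sorting the pairs by their sign gives \eqref{eq:split}. It follows that, for both $O'=O_1$ and $O'=O_2$,
\[
\sum_{j\notin O'}q_jA_j\succeq\tfrac12M(q)-\tfrac12K\sqrt\delta\,I\succeq\tfrac38I .
\]
Before $O_2$ is processed, the update of $O_1$ changes its matrix by at most $K\sqrt{h\delta}\le1/8$ in norm. Hence $\sum_{j\notin O'}q_jA_j\succeq I/4$ at the time when $O'$ is processed.

\emph{The update.} Apply Lemma~\ref{lem:sign} with $B_i=hA_i$ for $i\in O'$, $B_i=0$ otherwise, and $\eta=h\delta$. Since $q_i\ge h$ on $O'$, we have $\sum_i B_i\preceq M(q)\preceq2I$. For each pair $r=\{i,j\}$ in $O'$, let $\xi^{r}=\mathbf e_i-\mathbf e_j$ and $b_r=h(m_iv_i-m_jv_j)$, so that we may take $\beta=3h\delta$. Let $c_j=q_j\omega_j$ for $j\notin O'$ and $c_j=0$ otherwise. Then $\sum_j c_j\theta_j\theta_j^\top\succeq I/4$ by the previous paragraph, and $Z=\sum_{j\notin O'}q_j[-v_j,v_j]$. The conclusion of the lemma is exactly \eqref{eq:move}.
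\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C=(48K)^2$ and $\delta=\eps/C$ in Proposition~\ref{prop:run}. The output $a_i=\tau_iq_im_i$ satisfies \eqref{eq:rep} and $\E[a_i]=\tau_ip_i=x_i$. Since $|m_i-1|\le7K\delta\le\eps$, it contacts exactly the $t$ cities with $q_i=1$, and each of them receives between $(1-\eps)\tau_i$ and $(1+\eps)\tau_i\le u_i$ letters.
\end{proof}

\section{Choosing the Signs}\label{sec:signs}

For a probability measure $P$ on $\R^D$, let $\Delta(P,v)$ be the total variation distance between $P$ and its translate by $v$. This quantity is subadditive in $v$, and it is subadditive over the factors of a product measure. If $P$ has a continuously differentiable density, also denoted by $P$, then integrating along lines and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:fisher}
\Delta(P,v)\le\tfrac12\int|\partial_vP|\le\tfrac12\big(\E_P[(\partial_v\log P)^2]\big)^{1/2}.
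\end{equation}
\citet{KL26} prove the next lemma for finitely supported measures. Their argument works for all measures, and we repeat it in the appendix.

\begin{lemma}[Karingula and Lovett]\label{lem:KL}
Let $P$ be a probability measure on $\R^D$ with mean $\mu$ that is concentrated on a Borel set $\Omega$. If finitely many vectors $y_r$ satisfy $\Delta(P,6y_r)\le1/3$, then there are signs $\sigma_r$ with $\mu+\sum_r\sigma_ry_r\in\operatorname{conv}\Omega$.
\end{lemma}

We need one measure for each conclusion of Lemma~\ref{lem:sign}. The first is a Gaussian weighted by a determinant.

\begin{lemma}\label{lem:det}
Let $B_1,\dots,B_n$ be positive semidefinite matrices of rank at most one with $\tr B_i\le1$. There is a probability measure $P$ on $\Omega=\{y\in\R^n:\sum_i y_iB_i\prec I\}$ whose mean $\mu$ satisfies $-3\tr B_i\le\mu_i\le0$, and for which $\Delta(P,s\mathbf e_i)\le|s|$ for all $i$ and all $s\in\R$.
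\end{lemma}

The second measure lives on the zonotope. Together with Lemma~\ref{lem:KL}, it extends the Koml\'os theorem from the cube to every zonotope in Lewis position.

\begin{lemma}\label{lem:zonotope}
Let $Z=\sum_j c_j[-\theta_j,\theta_j]$, where $c_j\ge0$, $|\theta_j|\le1$ and $H=\sum_j c_j\theta_j\theta_j^\top\succeq I$. There is a symmetric probability measure $P$ on $Z$ with $\Delta(P,v)\le2|v|$ for all $v\in\R^d$.
\end{lemma}

The obvious candidate gives each segment an independent random coefficient. It fails when the $c_j$ are small, because the coefficients then cancel and the measure concentrates near the origin. Instead, we let a single dual vector $Y$ determine all coefficients. The Fisher information of the resulting density turns out to bound itself.

\begin{proof}
Fix $T\ge1$ and let $\psi$ be the even function with $\psi(0)=0$ and $\psi'(s)=\arctan(s/2)+s/T$. Then
\[
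\psi''(s)=\frac{2}{4+s^2}+\frac1T,\qquad\text{so}\qquad\frac1{\psi''(s)}\le2+\frac{s^2}{2}.
\]
The function $\Psi(y)=\sum_j c_j\psi(\langle\theta_j,y\rangle)$ is smooth and even, and $H/T\preceq\nabla^2\Psi\preceq2H$. Its Legendre transform $\Phi$ is therefore smooth and even, satisfies $\nabla\Phi=(\nabla\Psi)^{-1}$, and has its Hessian between two positive multiples of $I$. Let $X$ have the density $P_T$ proportional to $e^{-\Phi}$, and put $Y=\nabla\Phi(X)$. As $P_T$ has Gaussian tails and $\nabla\Phi$ is Lipschitz, the matrix $J=\E[YY^\top]$ is finite, and integration by parts gives $J=\E[\nabla^2\Phi(X)]$.

Let $k_j=\psi''(\langle\theta_j,Y\rangle)$ and $F=\sum_j c_jk_j\theta_j\theta_j^\top$, so that $\nabla^2\Phi(X)=F^{-1}$. For a unit vector $v$, put $b=F^{-1}v$ and $b'=H^{-1}v$. By Cauchy--Schwarz,
\[
v^\top F^{-1}v=b^\top Hb'=\sum_j c_j\langle\theta_j,b\rangle\langle\theta_j,b'\rangle
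\le\big(b^\top Fb\big)^{1/2}\Big(\sum_j\frac{c_j}{k_j}\langle\theta_j,b'\rangle^2\Big)^{1/2}.
\]
Since $b^\top Fb=v^\top F^{-1}v$, this yields $v^\top F^{-1}v\le\sum_j(c_j/k_j)\langle\theta_j,b'\rangle^2$. The vector $b'$ is not random, and $\E[1/k_j]\le2+\theta_j^\top J\theta_j/2\le2+\|J\|/2$. Taking expectations,
\[
v^\top Jv\le\Big(2+\frac{\|J\|}2\Big)\,v^\top H^{-1}v\le2+\frac{\|J\|}2 .
\]
Hence $\|J\|\le4$. By \eqref{eq:fisher}, $\Delta(P_T,v)\le|v|$ for every $v\in\R^d$.

Finally,
\[
X=\nabla\Psi(Y)=\sum_j c_j\arctan\big(\langle\theta_j,Y\rangle/2\big)\,\theta_j+\frac{HY}{T}.
\]
The sum lies in $2Z$. The last term tends to zero in probability as $T\to\infty$, because $\E|Y|^2\le4d$. Thus a subsequence of the $P_T$ converges weakly to a symmetric probability measure on $2Z$. Total variation distance is lower semicontinuous under weak convergence, so the limit inherits the bound $|v|$. Scaling it by $1/2$ gives $P$.
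\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sign}]
Apply Lemma~\ref{lem:det} to the matrices $\tilde B_i=B_i/\sqrt\eta$, whose traces are at most $\sqrt\eta\le1$. We obtain a measure $P_1$ on $\Omega=\{y:\sum_i y_i\tilde B_i\prec I\}$ whose mean satisfies
\[
\sum_i\mu_i\tilde B_i\succeq-3\sqrt\eta\sum_i\tilde B_i=-3\sum_iB_i\succeq-6I .
\]
Lemma~\ref{lem:zonotope} gives a measure $P_2$ on $4Z$. The product $P=P_1\otimes P_1\otimes P_2$ has mean $(\mu,\mu,0)$ and is concentrated on the convex set $\Omega\times\Omega\times4Z$. For $y_r=(\xi^{r},-\xi^{r},b_r/\beta)/108$, subadditivity gives
\[
\Delta(P,6y_r)\le\tfrac{6}{108}(2+2+2)=\tfrac13 .
\]
By Lemma~\ref{lem:KL}, there are signs for which both $\mu+\xi/108$ and $\mu-\xi/108$ lie in $\Omega$, and $\sum_r\sigma_rb_r\in432\beta Z$. The first two memberships give $\pm\sum_i\xi_i\tilde B_i\preceq7\cdot108\,I=756\,I$.
\end{proof}

\section{Towards Practice}\label{sec:practice}

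\paragraph{Tables of Groups}
For two or more crossed partitions, Lemma~\ref{lem:quotas}~(iii) turns Theorem~\ref{thm:main} into a condition on the groups. We state it for equal targets $\tau_i=\ell/t$.

\begin{corollary}\label{cor:table}
Let the groups be the parts of $k$ partitions, with $\gamma$ as in Lemma~\ref{lem:quotas}, and let $0<\eps\le1/2$. Suppose that $x_i\le\ell/t\le u_i/(1+\eps)$ for all $i$ and that every group holds at least a fraction $Ck/(\gamma\eps t)$ of the population. Then some ex-ante fair and representative distribution contacts exactly $t$ cities and sends each of them $(1\pm\eps)\ell/t$ letters.
\end{corollary}

For $k=2$, this is a two-dimensional scheme of the kind that \citet{GMS25} asked for. The cells may be arbitrarily small or empty, provided that the partitions are not too strongly correlated. Whole letters are easy to obtain in this case. The constraints for cities, rows, columns and the grand total form a totally unimodular system, so each allocation can be rounded without bias, as in \citet{Cox87}. The total remains $\ell$, no further city is contacted, and each city and group moves to a neighboring integer. In particular, integer quotas are still met exactly.

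\paragraph{Balanced Samples}
Section~\ref{sec:algorithm} uses nothing about the instance except that $x_i>0$ and that the $g_i$ are nonzero and span $\R^d$. Setting $x_i=1$ and $\tau_i=1/p_i$ gives a statement about survey sampling in general.

\begin{corollary}\label{cor:survey}
Let $g_1,\dots,g_n$ be nonzero auxiliary vectors spanning $\R^d$, and let $\lambda_i=1/Q_i^*$ be their $\ell_1$ Lewis weights, which sum to $d$. Let $0<\eps\le1/2$, and let $p_i\in[\min\{1,C\lambda_i/\eps\},1]$ have integer sum $t$. There is a random sample $S$ of size $t$ with inclusion probabilities $p_i$, together with random weights $a_i$, such that
\begin{enumerate}
\item[(i)] $\sum_{i\in S}a_ig_i=\sum_{i=1}^ng_i$ in every outcome,
\item[(ii)] $\E\big[\sum_{i\in S}a_iy_i\big]=\sum_{i=1}^ny_i$ for every $y\in\R^n$, and
\item[(iii)] $|a_ip_i-1|\le\eps$ for all $i\in S$.
\end{enumerate}
\end{corollary}

Thus the rounding error of the cube method and the bias of calibration can both be avoided with $O(d/\eps)$ units. If all leverage scores $g_i^\top(\sum_jg_jg_j^\top)^{-1}g_i$ are at most $\kappa d/n$, then the constant $Q_i=n/(\kappa d)$ is valid and equal probabilities work. For every integer $t$ with $2C\kappa d\le t\le n$, the mean of the $g_i$ is then an exact combination of $t$ of them with coefficients $(1\pm C\kappa d/t)/t$.

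\section{Discussion}

Exact representation of overlapping groups does not require a separate lottery in every cell. It can be combined with exact fairness and nearly prescribed letter counts, and the number of additional cities is linear in the number of groups.

Three questions remain. First, can the logarithms in Theorem~\ref{thm:algo} be removed? Polynomial-time algorithms are now known for the Koml\'os problem \citep[see][]{KL26} and for the Kadison--Singer problem \citep{EJ26}, but Lemma~\ref{lem:sign} needs both at once, and for zonotopes. Second, how small can $C$ be? Our proof gives about $10^9$, whereas Theorem~\ref{thm:lower} only excludes values below $1/3$. The answer decides whether such guarantees can be offered for assemblies of today's size. Third, can the same lottery also have small variance for features that the organizers did not list?

\appendix

\section{Missing Proofs}\label{app:proofs}

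\begin{proof}[Proof of Lemma~\ref{lem:quotas}]
(i) Let $U(Q)_i=(g_i^\top N(Q)^{-1}g_i)^{-1/2}$, so that $Q$ is valid if and only if $Q\le U(Q)$. The map $U$ is coordinatewise monotone and satisfies $U(\lambda Q)=\sqrt\lambda\,U(Q)$ for $\lambda>0$. It therefore contracts the complete metric $\max_i|\log(Q_i/Q_i')|$ by a factor of $1/2$, and its iterates converge to a unique fixed point $Q^*$. The iterates of a valid $Q$ increase, so they are all valid and $Q\le Q^*$. Finally,
\[
\sum_i\frac{x_i}{Q_i^*}=\sum_i x_iQ_i^*\,g_i^\top N(Q^*)^{-1}g_i=\tr I=d .
\]

(ii) For $Q_i=\ell_G$, the matrix $N(Q)$ is diagonal with entries $\ell_G^2$, so $U(Q)=Q$.

(iii) A constant vector with value $Q_0$ is valid if and only if $Q_0R_i\le1$ for all $i$, where
\[
R_i=g_i^\top\Big(\sum_jx_jg_jg_j^\top\Big)^{-1}g_i=\max_y\Big(2\langle g_i,y\rangle-\sum_jx_j\langle g_j,y\rangle^2\Big).
\]
The maximum does not depend on the coordinates, even if they are redundant. We may thus compute it with the vectors $\tilde g_i=(\mathbf 1[i\in G]/\sqrt{\ell_G})_G$. Then $\sum_jx_j\tilde g_j\tilde g_j^\top$ is the matrix in the statement, and $\tilde g_i$ lies in its range. Hence $R_i\le|\tilde g_i|^2/\gamma\le k/(\gamma\min_G\ell_G)$.

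For each partition, let $s_a$ be the vector with entries $\sqrt{\ell_G/\ell}$ on its groups and $0$ elsewhere. These $k$ vectors are orthonormal. Under pairwise independence, the matrix equals $I-\sum_as_as_a^\top+(\sum_as_a)(\sum_as_a)^\top$, whose eigenvalues lie in $\{0,1,k\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:budget}]
The total width of $\tau^\kappa$ is continuous in $\kappa$ and equals $n$ for small $\kappa$. For large $\kappa$, a saturated city has width $1\le(1+\eps)x_i/u_i$, and any other city has width at most
\[
\frac{x_i}{\bar u_i}\le(1+\eps)\frac{x_i}{u_i}+\frac C\eps\cdot\frac{x_i}{Q_i^*}.
\]
The features of the unsaturated cities span at most $d$ dimensions. By Lemma~\ref{lem:quotas}~(i), the total width for large $\kappa$ is thus at most $(1+\eps)W+Cd/\eps\le t$, and some $\kappa$ gives total width exactly $t$.

Send $x_i$ letters to each saturated city. The unsaturated cities have integer total width and satisfy $(1+\eps)\tau_i^\kappa\le u_i$. If $\tau^\kappa_i>x_i$, then $\tau_i^\kappa\le\bar u_i\le\eps Q_i^*/C$. So Theorem~\ref{thm:main}, whose proof does not need the total of the fair shares to be an integer, applies to them.
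\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:KL}]
We use induction on the number of vectors, for all $D$ at once. With no vectors, the claim is the standard fact that the mean of $P$ lies in $\operatorname{conv}\Omega$.

Otherwise, let $y$ be the last vector. Let $P_\pm$ and $\Omega_\pm$ be the translates of $P$ and $\Omega$ by $\pm3y$. Define a measure $P'$ on $\R^{D+1}$ by placing $\frac12\max(P_+,P_-)$ at height $0$ and $\frac12\min(P_+,P_-)$ at height $1$. This is a probability measure with mean $(\mu,\alpha)$, where $\alpha=\frac12(1-\Delta(P,6y))\ge\frac13$. It is concentrated on
\[
\Omega'=\big((\Omega_+\cup\Omega_-)\times\{0\}\big)\cup\big((\Omega_+\cap\Omega_-)\times\{1\}\big).
\]
All real numbers satisfy
\[
|\max(a,b)-\max(a',b')|+|\min(a,b)-\min(a',b')|\le|a-a'|+|b-b'| .
\]
Applying this to densities with respect to a common dominating measure shows that $\Delta(P',(v,0))\le\Delta(P,v)$ for all $v$.

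By induction, the remaining vectors have a signed sum $\Sigma$ such that $(\mu+\Sigma,\alpha)$ is a convex combination of points of $\Omega'$. The points at height $1$ have total weight $\alpha$ in this combination. Move each point at height $0$ into $\Omega$ by adding $3y$ or $-3y$. This shifts the combination by $\lambda y$ with $|\lambda|\le3(1-\alpha)\le2$. The points at height $1$ lie in $\operatorname{conv}\Omega$ after adding any multiple of $y$ between $-3y$ and $3y$. Since $3\alpha\ge1$, they can contribute any further shift $\lambda'y$ with $|\lambda'|\le1$. Choosing $\lambda'$ with $\lambda+\lambda'\in\{\pm1\}$ gives the last sign.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
Write $B_i=w_iw_i^\top$. For $y\in\Omega$, let
\[
X=\sum_iy_iB_i,\qquad R=(I-X)^{-1},\qquad\rho_i=w_i^\top Rw_i\ge0 .
\]
The set $\Omega$ is open, convex and contains $0$. Let $P$ have density proportional to $e^{-|y|^2/2}\det(I-X)^3$ on $\Omega$ and zero elsewhere. This density is continuously differentiable. On $\Omega$,
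\[
\partial_i\log P=-(y_i+3\rho_i),\qquad\partial_iR=RB_iR,\qquad\partial_i\rho_i=\rho_i^2 .
\]
Let $\phi$ be a polynomial in $y$ divided by $\det(I-X)^2$. Then $P\phi$ vanishes on the boundary of $\Omega$ and at infinity. Moreover, $P\,\partial_i\phi$ and $P\phi\,(y_i+3\rho_i)$ are polynomials times a Gaussian on $\Omega$. Integrating along the lines parallel to $\mathbf e_i$, each of which meets $\Omega$ in an interval, gives
\begin{equation}\label{eq:ibp}
\E[\partial_i\phi]=\E[\phi\,(y_i+3\rho_i)] .
\end{equation}

Fix a vector $v$ and take $\phi=\phi_i=\langle v,Rw_i\rangle^2$. Then $\partial_i\phi_i=2\rho_i\phi_i$, so \eqref{eq:ibp} gives $\E[y_i\phi_i]=-\E[\rho_i\phi_i]\le0$. On the other hand,
\[
\sum_iy_i\phi_i=v^\top RXRv=|Rv|^2-v^\top Rv .
\]
Hence $\E|Rv|^2\le\E[v^\top Rv]\le|v|\,(\E|Rv|^2)^{1/2}$, that is, $\E|Rv|^2\le|v|^2$. With $v=w_i$ we obtain
\[
\E[\rho_i^2]\le|w_i|^2\,\E|Rw_i|^2\le(\tr B_i)^2 .
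\]
Taking $\phi=1$ in \eqref{eq:ibp} gives $\mu_i=-3\E[\rho_i]\in[-3\tr B_i,0]$. Taking $\phi=y_i+3\rho_i$ gives $\E[(\partial_i\log P)^2]=1+3\E[\rho_i^2]\le4$. The bound on $\Delta(P,s\mathbf e_i)$ now follows from \eqref{eq:fisher}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
We show that signs as in Lemma~\ref{lem:sign}, together with coefficients that witness the membership in $K\beta Z$, can be found in expected polynomial time for some $K=O(\sqrt{\log2d})$. The theorem then follows from Proposition~\ref{prop:run}. Indeed, for large enough $C'$, its hypothesis gives $\delta\le(48K)^{-2}$ and $7K\delta\le\eps$, and there are $O(\log(n/\min_ip_i))$ rounds. Repeating a randomized search for the signs causes no bias, because the coin $\chi$ is drawn afterwards.

Call a random vector $X$ \emph{$\nu$-subgaussian} if $\E e^{\langle y,X\rangle}\le e^{\nu^2|y|^2/2}$ for all $y$. We use three known results.
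\begin{enumerate}
\item[(a)] For vectors of norm at most one, the Gram--Schmidt walk finds random signs in polynomial time whose signed sum is $\sqrt{40}$-subgaussian \citep[Theorem~1.4]{BDGL19}.
\item[(b)] For every seminorm, the expected seminorm of a $\nu$-subgaussian vector is at most $O(\nu)$ times that of a standard Gaussian vector. This is Talagrand's comparison inequality \citep[Corollary~8.6.3]{Ver18}.
\item[(c)] For symmetric $d\times d$ matrices $D_r$ and independent standard Gaussians $G_r$, we have $\E\|\sum_rG_rD_r\|\le(2\log(2d)\,\|\sum_rD_r^2\|)^{1/2}$ \citep[Theorem~4.1.1]{Tro15}.
\end{enumerate}
Apply (a) to the vectors $(\mathbf e_r,b_r/\beta)/\sqrt2$. Then both the sign vector $\sigma$ and $X=\sum_r\sigma_rb_r/\beta$ are $O(1)$-subgaussian.

For the spectral bound, let $D_r=\sum_i\xi_i^{r}B_i$. If $\xi^{r}$ has support $\{i,j\}$, then $D_r^2\preceq2(B_i^2+B_j^2)\preceq2\eta(B_i+B_j)$. The supports are disjoint, so $\sum_rD_r^2\preceq4\eta I$. By (b) and (c), $\E\|\sum_r\sigma_rD_r\|=O(\sqrt{\eta\log2d})$.

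For the zonotope, let $H=\sum_jc_j\theta_j\theta_j^\top\succeq I/4$ and $\nu_j=(\theta_j^\top H^{-1}\theta_j)^{1/2}\le2$. Then $\sum_jc_j\nu_j^2=d$, and every vector $y$ has the expansion $y=\sum_jc_j(\theta_j^\top H^{-1}y)\,\theta_j$. The coefficient $s_j=\theta_j^\top H^{-1}X$ is $O(\nu_j)$-subgaussian, since $|H^{-1}\theta_j|\le2\nu_j$. Let $s_j'$ be $s_j$ clipped to $[-T\nu_j,T\nu_j]$. For a suitable $T=O(\sqrt{\log2d})$, the subgaussian tail bound gives $\E|s_j-s_j'|\le\nu_j/d$. Expanding the remainder $X'=\sum_jc_j(s_j-s_j')\theta_j$ once more yields
\[
X=\sum_ic_i\big(s_i'+\theta_i^\top H^{-1}X'\big)\,\theta_i .
\]
Since $|\theta_i^\top H^{-1}\theta_j|\le\nu_i\nu_j$, all coefficients in parentheses are bounded in absolute value by
\[
2T+2\sum_jc_j\nu_j|s_j-s_j'| ,
\]
whose expectation is at most $2T+2$.

By Markov's inequality, both conclusions of Lemma~\ref{lem:sign} hold with probability at least $1/2$ for some $K=O(\sqrt{\log2d})$. The first can be checked by testing two matrices for positive semidefiniteness, and the second by inspecting the coefficients above. We repeat the walk until both checks succeed.
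\end{proof}

\end{document}
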